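\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\bo}{{\rm O}}
\newcommand{\ev}[2]{\lambda_{#1}^{(#2)}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Polyharmonic eigenvalues and the inradius]{The inradius determines the growth of polyharmonic eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet problem for $(-\Delta)^mu=\lambda(-\Delta)^{m-t}u$ on an arbitrary open set of finite measure and inradius $\varrho$ in $\R^d$. We show that, for large $m$, the $k^{\rm th}$ eigenvalue equals $\varrho^{-2t}(m+t)!/(m-t)!$ up to a fixed power of $m$, uniformly in the set and in $1\le t\le m$. This proves the inradius conjecture of Buoso and Freitas and extends it to all $k$ and $t$. For the ball, with $m-t$ fixed, we also find the asymptotic behaviour of every eigenvalue, including the constant.
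\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge1$, be a nonempty open set of finite measure, and let $1\le t\le m$ be integers. We are interested in the eigenvalues $0<\ev1{m,t}(\Omega)\le\ev2{m,t}(\Omega)\le\cdots$ of the problem
\begin{equation}\label{problem}
\begin{cases}
(-\Delta)^mu=\lambda(-\Delta)^{m-t}u,&\text{in }\Omega,\\[1mm]
u=\dfrac{\partial u}{\partial\nu}=\dots=\dfrac{\partial^{m-1}u}{\partial\nu^{m-1}}=0,&\text{on }\partial\Omega,
\end{cases}
\end{equation}
understood weakly in $H^m_0(\Omega)$, and in how they grow with $m$. For the polyharmonic operator itself we write $\ev km=\ev k{m,m}$. The unit ball is denoted by $\B$, and the inradius of $\Omega$ by
\[
\varrho=\sup_{x\in\Omega}\dist(x,\R^d\setminus\Omega).
\]

On an interval the case $t=m$ is well understood. B\"ottcher and Widom~\cite{bw} proved that $\ev1m(-1,1)\sim\sqrt2\,(2m)!$ (see also Kalyabin~\cite{kal}), and Katzav and Adda-Bedia~\cite{ka} derived expansions for the higher eigenvalues. Buoso and Freitas~\cite{bf} took up the question in all dimensions. They found the order of growth of $\ev1m(\B)$, and they treated bounded domains in \cite[Theorem~A]{bf} by comparison with balls. If $\Omega$ lies in a ball of radius $R$, that comparison gives
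\begin{equation}\label{inclusion}
R^{-2t}\ev1{m,t}(\B)\le\ev k{m,t}(\Omega)\le(k/\varrho)^{2t}\ev1{m,t}(\B).
\end{equation}
The two sides differ by the factor $(kR/\varrho)^{2t}$, so \eqref{inclusion} does not identify the leading term of the normalised eigenvalue $[\ev k{m,t}(\Omega)]^{1/(2t)}$. Having computed this term for $k=1$ and $t=m$ on balls and hyperrectangles, they conjectured that
\begin{equation}\label{conj}
\left[\ev1m(\Omega)\right]^{\frac1{2m}}=\frac{2m}{e\varrho}+\bo(\log m),\qquad\text{as }m\to\infty,
\end{equation}
for every domain of finite measure.

The difficulty in \eqref{conj} is the lower bound. For $2m>d$ it is classical that $\varrho^{2m}\ev1m(\Omega)$ is bounded below by a positive constant depending on $m$ and $d$ (see~\cite{maz}), but here we need the size of this constant. For convex sets, Owen's Hardy--Rellich inequality~\cite{owen} gives $\ev1m(\Omega)\ge((2m-1)!!)^2(2\varrho)^{-2m}$, which accounts for half of the leading term in \eqref{conj}. For general sets, Frank, Laptev and Suragan~\cite{fls} have obtained explicit bounds in terms of the proportion of a ball that $\Omega$ can fill. These do not detect holes of measure zero, which do affect $\varrho$. We know of no earlier proof of \eqref{conj}, even for a triangle.

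Our main result replaces the exponential gap in \eqref{inclusion} by a power of $m$ that depends neither on the set nor on $t$.

\begin{thmx}[Bounds for general domains]\label{main}
For all $d,k\in\mathbb N$ there is $m_0=m_0(d,k)$ with the following property. If $\Omega\subset\R^d$ is an open set of finite measure and inradius $\varrho$, then
\[
m^{-5d-7}\,\frac{(m+t)!}{(m-t)!}\le\varrho^{2t}\,\ev k{m,t}(\Omega)\le m^{2k+d}\,\frac{(m+t)!}{(m-t)!}
\]
for all $m\ge m_0$ and all $1\le t\le m$.
\end{thmx}

No regularity, boundedness or connectedness is assumed. Taking roots, we obtain the leading term in every regime. To state it, set
\[
\Phi(s)=\frac1e\left[\frac{(1+s)^{1+s}}{(1-s)^{1-s}}\right]^{\frac1{2s}},\qquad
\varepsilon_{m,t}=\min\left\{\frac{\log m}t,\ \Big(\frac{\log m}m\Big)^{2/3}\right\},
\]
where $0<s\le1$. Note that $\Phi(1)=2/e$, and that $\Phi(s)=1+\bo(s^2)$ as $s\to0$.

\begin{corx}[Asymptotics of the normalised eigenvalues]\label{asym}
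As $m\to\infty$,
\[
\left[\ev k{m,t}(\Omega)\right]^{\frac1{2t}}=\frac m\varrho\,\Phi\Big(\frac tm\Big)\big(1+\bo(\varepsilon_{m,t})\big),
\]
uniformly in $\Omega$ and in $1\le t\le m$, with constants depending only on $d$ and $k$. In particular, for fixed $h\ge0$,
\[
\left[\ev k{m,m-h}(\Omega)\right]^{\frac1{2(m-h)}}=\frac{2m}{e\varrho}+\bo(\log m),
\]
so that conjecture \eqref{conj} is true, and for fixed $t$,
\[
\ev k{m,t}(\Omega)=\Big(\frac m\varrho\Big)^{2t}\Big(1+\bo\big((m^{-1}\log m)^{2/3}\big)\Big).
\]
\end{corx}

The last formula sharpens the estimate $\Theta(m^{2t})$ in \cite[Theorem~A]{bf}. Here $f=\Theta(g)$ means that $f/g$ stays between two positive constants.

\begin{remark}
The inradius also governs the first eigenvalue of the $p$-Laplacian as $p\to\infty$~\cite{jlm}. In the present limit a single inscribed ball accounts for any fixed number of eigenvalues, since the leading term does not depend on $k$.
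\end{remark}

Another conjecture in \cite{bf} is the Rayleigh--Faber--Krahn inequality for \eqref{problem}, which asserts that balls minimise $|\Omega|^{2t/d}\ev1{m,t}(\Omega)$. We refer to \cite{bf} for the classical cases and to the preprint \cite{dsz} for the buckling problem; all of these have $m\le2$. Corollary~\ref{asym} yields an asymptotic version.

\begin{corx}[Isoperimetric inequality for large order]\label{fk}
With the same uniformity as in Corollary~\ref{asym},
\[
\left[\frac{|\Omega|^{2t/d}\,\ev k{m,t}(\Omega)}{|\B|^{2t/d}\,\ev k{m,t}(\B)}\right]^{\frac d{2t}}=\frac{|\Omega|}{|\varrho\B|}\big(1+\bo(\varepsilon_{m,t})\big).
\]
If $\Omega$ is not a ball, then $|\Omega|^{2t/d}\ev k{m,t}(\Omega)>|\B|^{2t/d}\ev k{m,t}(\B)$ for all sufficiently large $m$ and all $t\le m$.
\end{corx}

The threshold for $m$ in the last statement depends on $|\Omega|/|\varrho\B|$, so this does not settle the Rayleigh--Faber--Krahn conjecture for any given $m$.

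On the ball we can be more precise. The bounds for $\ev1{m,m-h}(\B)$ in \cite{bf} differ asymptotically by the factor $2^{d/2}$ when $h=0$, and by a factor of order $m^h$ in general, and it is suggested there that the upper bound has the correct order. We show that it also has the correct constant, and we treat the rest of the spectrum as well. Let $\lambda_{\ell,0}\le\lambda_{\ell,1}\le\cdots$ be the eigenvalues on $\B$ whose eigenfunctions are a radial function times a given spherical harmonic of degree $\ell$, where $\ell\in\{0,1\}$ if $d=1$.

\begin{thmx}[The spectrum of the ball]\label{ball}
Fix $h,\ell,j\in\mathbb N_0$ and let $t=m-h$. As $m\to\infty$,
\[
\lambda_{\ell,j}=\frac{2\pi}{j!\,\Gamma(j+\ell+h+d/2)}\Big(\frac{2m}e\Big)^{2m}(2m)^{\frac d2-h+\ell+2j}\big(1+\bo(m^{-1})\big).
\]
Moreover $\ev1{m,m-h}(\B)=\lambda_{0,0}$ for large $m$, and
\[
\ev k{m,m-h}(\B)=\Theta\Big((2m/e)^{2m}\,m^{\frac d2-h+n}\Big),
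\]
where $n\ge0$ is the least integer such that $\binom{n+d}d\ge k$.
\end{thmx}

\begin{remark}
For $d=1$ and $h=0$ this agrees with \cite{bw,kal,ka}, and an extension to the three-dimensional ball is proposed at the end of \cite{ka}. Theorem~\ref{ball} gives
\[
\left[\ev km(\B)\right]^{\frac1{2m}}=\frac{2m}e+\frac{d+2n}{2e}\log m+\bo(1).
\]
Hence the remainder $\bo(\log m)$ in Corollary~\ref{asym} cannot be reduced, and the upper exponent in Theorem~\ref{main} has to depend on $k$. We do not claim that the exponents in Theorem~\ref{main} are optimal.
\end{remark}

\begin{remark}
In the arXiv version of \cite[Theorem~A]{bf}, the estimates for fixed $m-t$ are displayed without the factors $R^{-2t}$ and $(k/\varrho)^{2t}$ that arise in their proof. By scaling, such factors cannot be omitted, and this is why we have quoted the result in the form \eqref{inclusion}.
\end{remark}

Let us describe the idea behind the lower bound. Taylor's formula at the nearest boundary point loses a factor of about $2^m$. On $(-1,1)$ this factor can be recovered in the complex plane. We extend $u$ to a function whose $\bar\partial$-derivative is of size $|\im z|^n$, with $n$ close to $m$, and divide by $\phi^n$, where $\phi(z)=(1-z^2)/2$. Since $|\im z|\le|\phi(z)|$, and $u$ vanishes at the zeros of $\phi$, the quotient has a bounded $\bar\partial$-derivative, and we gain the factor $\phi(0)^n=2^{-n}$. In higher dimensions there may be no short chord of $\Omega$ through a given point. We replace the complexified chord by a rational curve in $\C^d$ through at most $d+1$ points of $\R^d\setminus\Omega$, which carries a function $\phi$ with the same properties.

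The paper is organised as follows. Section~\ref{sec.point} contains the pointwise inequalities obtained from these curves. In Section~\ref{sec.gen} we deduce Theorem~\ref{main} and its corollaries, and in Section~\ref{sec.ball}, which is independent of the others, we prove Theorem~\ref{ball}. The curves are constructed in Appendix~\ref{sec.curves}.

\section{Pointwise inequalities}\label{sec.point}

From now on $C$ denotes a positive constant depending only on $d$, and $\|\cdot\|$ is the norm of $L^2(\R^d)$. Functions on $\Omega$ are extended by zero. We write $|D^ju|$ for the Frobenius norm of the tensor of derivatives of order $j$. For complex vectors, $v\cdot w=\sum v_lw_l$ is the bilinear product and $|v|$ is the Hermitian norm.

In this section we assume that $\varrho<1$. The closed set $E=\R^d\setminus\Omega$ then satisfies
\begin{equation}\label{net}
\dist(x,E)<1\qquad\text{for all }x\in\R^d.
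\end{equation}
Let $u\in C_c^\infty(\Omega)$. For $p\in\mathbb N_0$ we use the standard almost analytic extension (see \cite[Section~3.1]{hor})
\[
u_p(x+iy)=\sum_{j=0}^p\frac{i^j}{j!}(y\cdot\nabla)^ju(x),\qquad x,y\in\R^d.
\]
Applying $\partial_{x_l}+i\partial_{y_l}$ gives a telescoping sum, whose value is $\frac{i^p}{p!}(y\cdot\nabla)^p\partial_lu(x)$. If $Z=X+iY$ is a holomorphic function of one variable $z$ with values in $\C^d$, the chain rule therefore gives
\begin{equation}\label{dbar}
|\partial_{\bar z}(u_p\circ Z)|\le\frac1{2\,p!}\,|Z'|\,|Y|^p\,|D^{p+1}u(X)|.
\end{equation}

We fix an integer $n\ge d+2$ and put
\[
G(x)=\sum_{j=n-d-1}^{n+1}|D^ju(x)|,\qquad G^*(x)=\sup_{x'\in\R^d}\frac{G(x')}{(1+|x-x'|)^d}.
\]

\begin{thm}\label{ext}
For all $x,y\in\R^d$ with $|y|<1$,
\[
|u_n(x+iy)|\le C\,\frac{n^{d+2}}{n!}\Big(\frac{1+|y|^2}2\Big)^nG^*(x).
\]
\end{thm}

The proof needs two lemmas. The first contains all the geometry and is proved in Appendix~\ref{sec.curves}.

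\begin{lem}\label{curve}
Let $E\subset\R^d$ be a closed set satisfying \eqref{net}, and let $y\in\R^d$ with $|y|<1$. There are rational functions $\phi,Z_1,\dots,Z_d$ of one complex variable, of degree at most $2d+2$, such that $\phi$ and $Z=(Z_1,\dots,Z_d)$ have the following properties.
\begin{enumerate}[i)]
\item $Z(0)=iy$, $|\phi(0)|=(1+|y|^2)/2$ and $\phi(\infty)=0$.
\item $|\im Z|\le|\phi|$ and $|Z|\le3(1+|\phi|)$ wherever $\phi$ is finite.
\item $Z(z)\in E$ at every zero $z$ of $\phi$, including $z=\infty$.
\end{enumerate}
\end{lem}

The second lemma makes our estimates independent of the particular curve.

\begin{lem}\label{length}
If $f$ is a rational function of degree at most $J$ and $dA$ is the area measure, then
\[
\int_\C\frac{|f'(z)|}{1+|f(z)|^2}\,\frac{dA(z)}{|z|}\le4\pi^2J.
\]
\end{lem}

\begin{proof}
Write $z=re^{i\alpha}$ with $r\in\R$ and $0\le\alpha<\pi$, so that $dA/|z|=dr\,d\alpha$. For fixed $\alpha$ we have $f(re^{i\alpha})=g_1(r)+ig_2(r)$, where $g_1,g_2$ are real rational functions of degree at most $2J$. Each $g_l$ is constant or takes every value at most $2J$ times, so $\int_\R|g_l'|/(1+g_l^2)\,dr\le2\pi J$. The lemma follows since $|f'|/(1+|f|^2)\le\sum_l|g_l'|/(1+g_l^2)$.
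\end{proof}

\begin{proof}[Proof of Theorem~\ref{ext}]
After a translation we may take $x=0$. Let $\phi$ and $Z=X+iY$ be given by Lemma~\ref{curve}, and let $p=n-d-2$. Fix a smooth function $\chi:\C\to[0,1]$ with $\chi(w)=1$ for $|w|\le1$ and $\chi(w)=0$ for $|w|\ge2$. Away from the zeros and poles of $\phi$ we define the smooth function
\[
F=\phi^{-n}\Big[\chi(\phi)\,u_n(Z)+\big(1-\chi(\phi)\big)\,u_p(Z)\Big].
\]

{\bf Step 1: $F$ extends to a function in $C_c^1(\C)$.} Near a zero of $\phi$ the point $X$ is close to $E$ by iii), and so lies outside the support of $u$. Thus $F$ vanishes near every zero of $\phi$, and in particular near $\infty$.

At a pole of $\phi$, property ii) shows that the poles of the $Z_l$ have no greater order, so $|Z'|+|\phi'|=\bo(|\phi|^2)$ nearby. The function $u_p$ and its first derivatives, evaluated at $Z$, are $\bo((1+|Y|)^p)=\bo(|\phi|^p)$. Hence $F=\bo(|\phi|^{-d-2})$ and $\nabla F=\bo(|\phi|^{-d})$, and both tend to zero at the pole. The constants in this step depend on $u$ and on the curve, and they are not used again.

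{\bf Step 2: the estimate of $\partial_{\bar z}F$.} Since $\phi^{-n}$ is holomorphic,
\[
\phi^n\partial_{\bar z}F=\chi(\phi)\,\partial_{\bar z}(u_n\circ Z)+\big(1-\chi(\phi)\big)\partial_{\bar z}(u_p\circ Z)+\partial_{\bar z}(\chi\circ\phi)\,(u_n-u_p)(Z).
\]
We use \eqref{dbar} and $|Y|\le|\phi|$. The first term vanishes unless $|\phi|\le2$, and is bounded by $|\phi|^n|Z'|G(X)/n!$. The second vanishes unless $|\phi|\ge1$, and is bounded by $|\phi|^p|Z'|G(X)/p!$. The third vanishes unless $1\le|\phi|\le2$, and there it is bounded by
\[
C|\phi'|\sum_{j=p+1}^n\frac{|Y|^j}{j!}|D^ju(X)|\le C|\phi|^n|\phi'|\,\frac{G(X)}{p!}.
\]
Altogether,
\[
|\partial_{\bar z}F|\le\frac C{p!}\,\frac{|Z'|+|\phi'|}{(1+|\phi|)^{d+2}}\,G(X).
\]
By ii) we have $G(X)\le4^d(1+|\phi|)^dG^*(0)$. Also, $1+|f|^2\le10(1+|\phi|)^2$ for each of the functions $f=\phi,Z_1,\dots,Z_d$. Summing over these $d+1$ functions,
\begin{equation}\label{dbarF}
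|\partial_{\bar z}F|\le\frac{C\,G^*(0)}{p!}\sum_f\frac{|f'|}{1+|f|^2}.
\end{equation}

{\bf Step 3: conclusion.} The Cauchy--Pompeiu formula, \eqref{dbarF} and Lemma~\ref{length} give
\[
|F(0)|\le\frac1\pi\int_\C|\partial_{\bar z}F|\,\frac{dA}{|z|}\le\frac{C\,G^*(0)}{p!}\le C\,\frac{n^{d+2}}{n!}\,G^*(0).
\]
Since $|\phi(0)|=(1+|y|^2)/2<1$, we have $F(0)=\phi(0)^{-n}u_n(iy)$, and the theorem follows.
\end{proof}

The case $y=0$ would be enough for \eqref{conj}. The other values of $y$ give the intermediate derivatives, which we need when $t<m$.

\begin{thm}\label{deriv}
For every $x\in\R^d$, every unit vector $\omega\in\R^d$ and every $0\le h\le n$,
\[
|(\omega\cdot\nabla)^hu(x)|^2\le C\,n^{2d+5}\frac{h!}{(2n-h)!}\,G^*(x)^2.
\]
\end{thm}

\begin{proof}
Let $g(s)=u(x+s\omega)$ and $P_s(w)=\sum_{j=0}^ng^{(j)}(s)(w-s)^j/j!$, for $s\in\R$ and $w\in\C$. Then
\[
P_{\re w}(w)=u_n(x+w\omega),\qquad\partial_sP_s(w)=\frac{g^{(n+1)}(s)}{n!}(w-s)^n.
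\]
Suppose that $|w|^2=r\in(0,1)$. For $s$ between $0$ and $\re w$ we have $|w-s|\le\sqrt r\le(1+r)/2$ and $G(x+s\omega)\le G^*(x+s\omega)\le2^dG^*(x)$. Integrating in $s$ and using Theorem~\ref{ext}, we obtain
\[
|P_0(w)|\le C\,\frac{n^{d+2}}{n!}\Big(\frac{1+r}2\Big)^nG^*(x).
\]
Cauchy's estimate for the coefficient of $w^h$ now gives
\[
|g^{(h)}(0)|^2\le C\,\frac{n^{2d+4}\,h!^2}{4^n\,n!^2}\,G^*(x)^2\inf_{0<r<1}\frac{(1+r)^{2n}}{r^h}.
\]
The infimum is at most $(2n+1)\binom{2n}h$. This is clear for $h=0$. For $1\le h\le n$ we take $r=h/(2n-h)\le1$, the value $r=1$ being allowed by continuity. With this choice $\binom{2n}hr^h$ is the largest of the $2n+1$ terms in the expansion of $(1+r)^{2n}$. To finish we use $(2n)!\le4^nn!^2$.
\end{proof}

\section{Asymptotics on general domains}\label{sec.gen}

With the unitary Fourier transform, $\|D^ju\|^2=\int|\xi|^{2j}|\hat u|^2d\xi$. The eigenvalues of \eqref{problem} are given by
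\begin{equation}\label{minmax}
\ev k{m,t}(\Omega)=\min_{\substack{V\subset H^m_0(\Omega)\\ \dim V=k}}\ \max_{0\ne u\in V}\frac{\|D^mu\|^2}{\|D^{m-t}u\|^2}.
\end{equation}
They do not increase when $\Omega$ is enlarged, and $\ev k{m,t}(r\Omega)=r^{-2t}\ev k{m,t}(\Omega)$. By H\"older's inequality, $j\mapsto\log\|D^ju\|$ is convex. One consequence is the inequality
\begin{equation}\label{mono}
\left[\ev k{m,s}(\Omega)\right]^{1/s}\le\left[\ev k{m,t}(\Omega)\right]^{1/t},\qquad t\le s\le m,
\end{equation}
of \cite[Theorem~E]{bf}.

\subsection{Upper bounds}
Instead of $k$ disjoint small balls, as in \eqref{inclusion}, we use $k$ almost coincident large ones.

\begin{lem}\label{shift}
If $m\ge k$ and $1\le t\le m$, then $\ev k{m,t}(\B)\le e^{2k}(8m)^{2k-2}\ev1{m,t}(\B)$.
\end{lem}

\begin{proof}
Let $T$ be the translation by $1/m$ along the first axis, and let $g\in L^2(\R^d)$ vanish outside $2\B$. For $a\in\C$ with $|a|\le1$ and $S=aT^{\pm1}$, the functions $g$ and $S^{4m}g$ are orthogonal. Therefore
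\[
\|g\|\le\|(1-S^{4m})g\|\le4m\|(1-S)g\|.
\]
We write $T-a=T(1-aT^{-1})$ if $|a|\le1$, and $T-a=-a(1-a^{-1}T)$ otherwise. This gives, for every $a\in\C$,
\begin{equation}\label{factor}
\frac{\max(1,|a|)}{4m}\|g\|\le\|(T-a)g\|\le2\max(1,|a|)\|g\|.
\end{equation}
Since $T$ commutes with derivatives, applying $T-a$ to a function in $H^m_0(2\B)$ multiplies its Rayleigh quotient by at most $(8m)^2$.

Let $f$ be a first eigenfunction on $\B$ and let $r=1+k/m\le2$. The functions $P(T)f$, where $P$ is a polynomial of degree less than $k$, lie in $H^m_0(r\B)$. Factorising $P$ over $\C$ and using \eqref{factor}, we see that they form a space of dimension $k$ on which the Rayleigh quotient is at most $(8m)^{2k-2}\ev1{m,t}(\B)$. The lemma follows by scaling, because $r^{2t}\le e^{2k}$.
\end{proof}

For the first eigenvalue we use the bound of \cite[Theorem~3.2]{bf}, which is also a consequence of Lemma~\ref{basis} below:
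\begin{equation}\label{amt}
\ev1{m,t}(\B)\le\frac1{a(m,t)},\qquad a(m,t)=\frac{(2t)!}{4^t\,t!^2}\,\frac{(m+d/2)\,\Gamma(m-t+d/2)}{\Gamma(m+t+1+d/2)}.
\end{equation}
Uniformly in $1\le t\le m$, we have
\[
\frac{4^t\,t!^2}{(2t)!}\le Cm^{1/2},\qquad\frac{\Gamma(m+t+1+d/2)}{(m+t)!}\le Cm^{d/2},\qquad\frac{(m-t)!}{\Gamma(m-t+d/2)}\le Cm^{1/2}.
\]
Since $\Omega$ contains balls of every radius less than $\varrho$, it follows that
\[
\varrho^{2t}\ev k{m,t}(\Omega)\le\ev k{m,t}(\B)\le Ce^{2k}(8m)^{2k-2}m^{d/2}\,\frac{(m+t)!}{(m-t)!}.
\]
For $m\ge m_0(d,k)$ this gives the upper bound in Theorem~\ref{main}.

\subsection{Lower bounds}
The lower bound in Theorem~\ref{main} follows from \eqref{minmax} and the next inequality, which does not require $\Omega$ to have finite measure.

\begin{thm}\label{poincare}
There is $m_0=m_0(d)$ such that, for every open set $\Omega\subset\R^d$ of finite inradius $\varrho$, all $m\ge m_0$ and all $1\le t\le m$,
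\[
\|D^{m-t}u\|^2\le m^{5d+7}\,\frac{(m-t)!}{(m+t)!}\,\varrho^{2t}\,\|D^mu\|^2,\qquad u\in H^m_0(\Omega).
\]
\end{thm}

\begin{proof}
It suffices to prove the inequality without the factor $\varrho^{2t}$ when $\varrho<1$. Indeed, we may then apply it to $\Omega/r$ and let $r\downarrow\varrho$. By density we may also take $0\ne u\in C_c^\infty(\Omega)$. Let $m\ge2d+3$, and use Section~\ref{sec.point} with $n=m-d-1$. Put $M=\max_{0\le j\le m}\|D^ju\|$.

We divide $\R^d$ into unit cubes $K$, and apply the embedding $H^d(K)\subset L^\infty(K)$ to each component of $D^ju$, for $n-d-1\le j\le n+1$. Since $n+1+d=m$, summing over components and cubes gives $\sum_K\sup_KG^2\le CM^2$. Hence
\[
\|G^*\|^2\le\sum_K\Big(\sup_KG^2\Big)\int_{\R^d}\frac{dx}{(1+\dist(x,K))^{2d}}\le CM^2.
\]

Let $0\le h\le n$. The average of $|\omega\cdot\xi|^{2h}$ over unit vectors $\omega$ equals
\[
\frac{\Gamma(d/2)\,\Gamma(h+1/2)}{\sqrt\pi\,\Gamma(h+d/2)}\,|\xi|^{2h}\ge C^{-1}m^{1-d}|\xi|^{2h}.
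\]
We integrate the inequality of Theorem~\ref{deriv} in $x$, average in $\omega$, and use $(2m-h)!\le(2m)^{2d+2}(2n-h)!$. The result is
\begin{equation}\label{almost}
\|D^hu\|^2\le C\,m^{5d+6}\frac{h!}{(2m-h)!}\,M^2.
\end{equation}
For $n<h<m$ this is trivially true, as $(2m-h)!/h!\le(2m)^{2d}$ in that range.

By logarithmic convexity, $M=\max(\|u\|,\|D^mu\|)$. For $m\ge m_0(d)$, inequality \eqref{almost} with $h=0$ gives $\|u\|<M$, and so $M=\|D^mu\|$. We now take $h=m-t$ in \eqref{almost}, and enlarge $m_0$ so that $C\le m_0$.
\end{proof}

\subsection{The normalised eigenvalues}
When $t$ is small, the powers of $m$ in Theorem~\ref{main} are not negligible after taking roots. We deal with this by means of \eqref{mono}.

\begin{proof}[Proof of Corollary~\ref{asym}]
By scaling we may assume $\varrho=1$. Uniformly in $t$,
\[
\log\frac{(m+t)!}{(m-t)!}=\int_{m-t}^{m+t}\log s\,ds+\bo(\log m)=2t\log\big(m\,\Phi(t/m)\big)+\bo(\log m).
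\]
Let $t_0=\lceil m^{2/3}(\log m)^{1/3}\rceil$. For $t\ge t_0$ we have $\varepsilon_{m,t}=(\log m)/t$, and the claim follows from Theorem~\ref{main}.

For $t<t_0$ we have $\varepsilon_{m,t}=\varepsilon:=(m^{-1}\log m)^{2/3}$, and both $\Phi(t/m)$ and $\Phi(t_0/m)$ equal $1+\bo(\varepsilon)$. By the previous case and \eqref{mono},
\[
m(1-\bo(\varepsilon))\le\left[\ev k{m,t_0}(\Omega)\right]^{\frac1{2t_0}}\le\left[\ev k{m,t}(\Omega)\right]^{\frac1{2t}}\le\left[\ev k{m,1}(\B)\right]^{\frac12}.
\]
To bound the last term, recall from \cite[Appendix~A]{bf} that $\gamma^2$ is an eigenvalue on $\B$ for $t=1$ whenever $\gamma$ is a positive zero of the Bessel function $J_{m+d/2-2}$. This can be checked directly. Let $\psi(s)=s^{(2-d)/4}J_{d/2-1}(\gamma\sqrt s)$, and let $P$ be its Taylor polynomial of degree $m-2$ at $s=1$. Since $\psi^{(m-1)}(1)$ is a multiple of $J_{m+d/2-2}(\gamma)=0$, the function $u=(\psi-P)(|x|^2)$ lies in $H^m_0(\B)$, and it solves $\Delta^{m-1}(\Delta+\gamma^2)u=0$.

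The $k^{\rm th}$ positive zero of $J_{m+d/2-2}$ is $m+\bo(m^{1/3})$, see \cite[Section~10.21]{nist}. Thus $[\ev k{m,1}(\B)]^{1/2}\le m(1+\bo(\varepsilon))$, which completes the proof of the general formula. The two special cases follow from $\Phi(1-h/m)=2/e+\bo(m^{-1}\log m)$ for fixed $h$, and $\Phi(t/m)=1+\bo(m^{-2})$ for fixed $t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fk}]
The formula follows by applying Corollary~\ref{asym} to $\Omega$ and to $\B$. Since $|\Omega|<\infty$, the centres of the balls of radius $\varrho/2$ contained in $\Omega$ form a bounded set, so $\Omega$ contains an open ball of radius exactly $\varrho$. If $\Omega$ is not this ball then, being open, it has larger measure. It remains to note that $\varepsilon_{m,t}\to0$ uniformly in $t$.
\end{proof}

\section{Eigenvalues of the ball}\label{sec.ball}

We give $H^m_0(\B)$ the scalar product $(D^mu,D^mv)_{L^2}$. The numbers $1/\ev k{m,t}(\B)$ are the eigenvalues of the compact positive operator $A$ associated with the form $(D^{m-t}u,D^{m-t}v)_{L^2}$. We compute its matrix in a basis of weighted Jacobi polynomials, which was used for the fractional Laplacian by Dyda, Kuznetsov and Kwa\'snicki~\cite{dkk}.

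Let $H$ run through a basis of the harmonic polynomials whose elements are real, homogeneous, and orthonormal on the unit sphere. If $H$ has degree $\ell$ and $j\in\mathbb N_0$, we call $n=\ell+2j$ the level of the pair $(H,j)$. There are $\binom{n+d-1}n$ pairs of level $n$, since the corresponding polynomials $|x|^{2j}H$ form a basis of the homogeneous polynomials of degree $n$. We write $\mu_n=m+n+d/2$.

\begin{lem}\label{basis}
Suitable positive multiples $e_{H,j}$ of the functions
\[
H(\nabla)(-\Delta)^j(1-|x|^2)_+^{m+\ell+2j}
\]
form an orthonormal basis of $H^m_0(\B)$. In this basis $A$ is block diagonal, with one block $A^\ell$ for each $H$, and
\[
A^\ell_{ij}=\frac{(2t)!\,\sqrt{\mu_{\ell+2i}\,\mu_{\ell+2j}}}{4^t\,\Gamma(t+1+i-j)\,\Gamma(t+1+j-i)}\,\frac{\Gamma(\mu_{\ell+i+j}-t)}{\Gamma(\mu_{\ell+i+j}+t+1)},\qquad i,j\in\mathbb N_0.
\]
In particular, the diagonal entries of level $n$ equal $a(m+n,t)$, with $a$ as in \eqref{amt}.
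\end{lem}

\begin{proof}
A function of level $n$ is $(1-|x|^2)_+^m$ times a polynomial of degree at most $n$, so it belongs to $H^m_0(\B)$. The Fourier transform of $(1-|x|^2)_+^{m+n}$ is a positive multiple of $|\xi|^{-\mu_n}J_{\mu_n}(|\xi|)$. We may therefore normalise so that, up to a unimodular factor depending only on $\ell$,
\[
\hat e_{H,j}(\xi)=\sqrt{2\mu_n}\,H(\xi/|\xi|)\,|\xi|^{-m-d/2}J_{\mu_n}(|\xi|).
\]
For $0\le t\le m$, the product $(D^{m-t}e_{H,i},D^{m-t}e_{H',j})_{L^2}$ vanishes if $H\ne H'$. If $H=H'$, it equals
\[
2\sqrt{\mu_{\ell+2i}\,\mu_{\ell+2j}}\int_0^\infty J_{\mu_{\ell+2i}}(r)J_{\mu_{\ell+2j}}(r)\,r^{-2t-1}dr,
\]
and the Weber--Schafheitlin formula \cite[10.22.57]{nist} gives the stated expression. For $t=0$ the expression reduces to $\delta_{ij}$, which proves orthonormality.

By counting dimensions, the functions of level at most $n$ span all products of $(1-|x|^2)_+^m$ with polynomials of degree at most $n$. If $u\in C_c^\infty(\B)$, then $u/(1-|x|^2)^m$ is a limit of polynomials in $C^m(\overline\B)$. Hence the system is complete.
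\end{proof}

\begin{thm}\label{trace}
If $d<2t\le2m$, then
\[
\sum_{k=1}^\infty\frac1{\ev k{m,t}(\B)}=a(m,t)\,\frac m{m+d/2}\prod_{i=1}^d\frac{m+t+1+d/2-i}{2t-i}.
\]
\end{thm}

\begin{proof}
By Lemma~\ref{basis}, the trace of $A$ is $\sum_n\binom{n+d-1}na(m+n,t)$. Put $\alpha=m-t+d/2$. As $2\mu_n=(\alpha+n)+(\alpha+2t+n)$, we have
\[
a(m+n,t)=\frac{(2t)!}{2\cdot4^t\,t!^2}\left[\frac{\Gamma(\alpha+1+n)}{\Gamma(\alpha+1+2t+n)}+\frac{\Gamma(\alpha+n)}{\Gamma(\alpha+2t+n)}\right].
\]
Gauss's summation formula \cite[15.4.20]{nist} gives, for $\beta>0$ and $2t>d$,
\[
\sum_{n=0}^\infty\binom{n+d-1}n\frac{\Gamma(\beta+n)}{\Gamma(\beta+2t+n)}=\frac{\Gamma(\beta)\,\Gamma(2t-d)}{\Gamma(\beta+2t-d)\,\Gamma(2t)}.
\]
We apply this with $\beta=\alpha+1$ and with $\beta=\alpha$. Since $2\alpha+2t-d=2m$, the trace equals
\[
\frac{(2t)!}{4^t\,t!^2}\,\frac{m\,\Gamma(\alpha)\,\Gamma(2t-d)}{\Gamma(\alpha+2t+1-d)\,\Gamma(2t)},
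\]
which is the stated value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ball}]
Let $t=m-h$, $b=\ell+h+d/2$ and $\kappa^{-1}=2\pi(2m/e)^{2m}(2m)^{d/2-h}$. For fixed indices, Lemma~\ref{basis} and Stirling's formula give
\begin{equation}\label{entries}
A^\ell_{ij}=\kappa\,(2m)^{-\ell-i-j}\,\Gamma(b+i+j)\big(1+\bo(m^{-1})\big).
\end{equation}
Let $\Sigma_n$ be the sum of all diagonal entries of $A$ of level at least $n$. Counting monomials shows that $\binom{n+r+d-1}{n+r}\le\binom{n+d-1}n\binom{r+d-1}r$. Hence Theorem~\ref{trace}, with $m+n$ in place of $m$, gives for fixed $n$
\begin{equation}\label{tail}
\Sigma_n\le\binom{n+d-1}n\sum_{k=1}^\infty\frac1{\ev k{m+n,t}(\B)}=\bo\big(a(m+n,t)\big)=\bo(\kappa m^{-n}).
\end{equation}

Fix $r\ge1$. We use the classical Hankel determinant $\det(\Gamma(b+i+j))_{0\le i,j<r}=\prod_{j<r}j!\,\Gamma(b+j)$, whose factors are the squared norms of the monic Laguerre polynomials. By \eqref{entries},
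\[
\Delta_r:=\det(A^\ell_{ij})_{0\le i,j<r}=\big(1+\bo(m^{-1})\big)\prod_{j=0}^{r-1}\kappa\,(2m)^{-\ell-2j}j!\,\Gamma(b+j).
\]
The product $\prod_{j<r}\lambda_{\ell,j}^{-1}$ is the norm of the $r^{\rm th}$ exterior power of $A^\ell$. It is therefore at least $\Delta_r$, and at most the trace of this power, which is the sum of all principal minors of order $r$. Any such minor other than $\Delta_r$ has indices $j_0<\dots<j_{r-1}$ with $j_i\ge i$ and $j_{r-1}\ge r$. By Hadamard's inequality and \eqref{tail}, these minors add up to at most
\[
\Sigma_{\ell+2r}\prod_{i=0}^{r-2}\Sigma_{\ell+2i}=\bo(m^{-2}\Delta_r).
\]
Thus $\prod_{j<r}\lambda_{\ell,j}^{-1}=\Delta_r(1+\bo(m^{-2}))$. Taking the quotient for consecutive values of $r$ gives the formula for $\lambda_{\ell,j}$.

Finally, let $k$ and $n$ be as in the statement. Fewer than $k$ basis functions have level less than $n$, so the min-max principle gives $1/\ev k{m,t}(\B)\le\Sigma_n=\bo(\kappa m^{-n})$. On the other hand, there are at least $k$ eigenvalues $\lambda_{\ell,j}$ with $\ell+2j\le n$, counted with multiplicity, and all of them are $\bo(m^n/\kappa)$. Hence $\ev k{m,t}(\B)=\Theta(m^n/\kappa)$. In particular $\lambda_{0,0}<\ev2{m,t}(\B)$ for large $m$, so $\lambda_{0,0}$ is the first eigenvalue.
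\end{proof}

\appendix
\section{Construction of the rational curves}\label{sec.curves}

We first construct a curve through prescribed points of the unit sphere, and then choose a sphere adapted to the set $E$. The residue conditions \eqref{scatter} in the first step are a variant of the scattering equations of Cachazo, He and Yuan~\cite{chy}. We solve them by maximising a logarithmic energy, as in Stieltjes' electrostatic problem. This way of finding real solutions of the scattering equations is used by Cachazo, Mizera and Zhang~\cite{cmz}.

\begin{lem}\label{sphere}
Let $\theta_1,\dots,\theta_J$, $J\ge2$, be distinct unit vectors in $\R^N$. Suppose that $(\tau_0,\zeta_0)\in\C\times\C^N$ satisfies
\begin{equation}\label{data}
\zeta_0\cdot\zeta_0-\tau_0^2=1,\qquad\im(\tau_0,\zeta_0)=\sum_{j=1}^J\beta_j(1,\theta_j),\quad\text{with all }\beta_j>0.
\end{equation}
Then there are rational functions $q,W_1,\dots,W_N$ of degree at most $J$, with $q$ nonconstant, such that $q$ and $W=(W_1,\dots,W_N)$ have the following properties.
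\begin{enumerate}[i)]
\item $q(0)=i/(\tau_0+i)$ and $W(0)=\zeta_0/(\tau_0+i)$.
\item $|\im W|\le|q|$ and $|W|\le1+\sqrt2\,|q|$ wherever $q$ is finite.
\item At every zero of $q$ on the Riemann sphere, $W$ equals one of the $\theta_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the bilinear form $\langle(\tau,\zeta),(\tau',\zeta')\rangle=\zeta\cdot\zeta'-\tau\tau'$. Put $p_j=\beta_j(1,\theta_j)$ and $S=\re(\tau_0,\zeta_0)$. Then
\[
\langle p_j,p_j\rangle=0,\qquad g_{jl}:=-\langle p_j,p_l\rangle>0\quad(j\ne l),\qquad\sum_j\langle S,p_j\rangle=0.
\]
The last identity is the imaginary part of the first equation in \eqref{data}.

On the set $s_1<\dots<s_J<s_1+\pi$ consider the function
\[
\sum_j\langle S,p_j\rangle s_j+\sum_{j<l}g_{jl}\log\sin(s_l-s_j).
\]
It does not change when the same number is added to all the $s_j$. On the bounded simplex where $s_1=0$, it tends to $-\infty$ at the boundary. It therefore has a maximum point, and at this point
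\begin{equation}\label{scatter}
\langle S,p_j\rangle-\sum_{l\ne j}g_{jl}\cot(s_l-s_j)=0,\qquad j=1,\dots,J.
\end{equation}

The points $z_j=e^{2is_j}$ are distinct. We define
\[
P(z)=(\tau(z),\zeta(z))=S+\sum_jc_j(z)\,p_j,\qquad c_j(z)=i\,\frac{z_j+z}{z_j-z},
\]
so that $P(0)=(\tau_0,\zeta_0)$. The rational function $\langle P,P\rangle$ is finite away from the $z_j$, including at $\infty$. Since $\langle p_j,p_j\rangle=0$, near $z_j$ it equals
\[
2c_j(z)\Big\langle p_j,\ S+\sum_{l\ne j}c_l(z)\,p_l\Big\rangle
\]
plus a holomorphic function. We have $c_l(z_j)=\cot(s_l-s_j)$, so the bracket vanishes at $z_j$ by \eqref{scatter}. Hence $\langle P,P\rangle$ has no poles and is equal to its value at $0$, that is,
\begin{equation}\label{quadric}
\zeta\cdot\zeta-\tau^2\equiv1.
\end{equation}
For each $z$, the numbers $\im c_j(z)=(1-|z|^2)/|z_j-z|^2$ all have the same sign. Therefore $|\im\zeta|\le|\im\tau|$, and \eqref{quadric} gives
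\begin{equation}\label{causal}
|\zeta|^2-|\tau|^2=\re(\zeta\cdot\zeta-\tau^2)+2\big(|\im\zeta|^2-|\im\tau|^2\big)\le1.
\end{equation}

We now set $q=i/(\tau+i)$ and $W=\zeta/(\tau+i)$. These functions have degree at most $J$ and satisfy i). The zeros of $q$ are the poles $z_j$ of $\tau$, and comparing residues gives $W(z_j)=\theta_j$, which proves iii). By \eqref{quadric},
\[
W\cdot W=\frac{\tau-i}{\tau+i}=1-2q,\qquad\re(W\cdot W)=\frac{|\tau|^2-1}{|\tau+i|^2}.
\]
Using \eqref{causal}, we conclude that
\[
2|\im W|^2=|W|^2-\re(W\cdot W)=\frac{|\zeta|^2-|\tau|^2+1}{|\tau+i|^2}\le2|q|^2.
\]
This also gives $|W|^2\le2|q|^2+1+2|q|\le(1+\sqrt2\,|q|)^2$, and ii) follows.
\end{proof}

It remains to choose the sphere. We do so by an extremal argument, in the spirit of Delaunay's empty spheres and of the maximal balls of Kulkarni and Pinkall~\cite{kp}. The radius is tied to the centre in such a way that $|\phi(0)|$ has the required value.

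\begin{proof}[Proof of Lemma~\ref{curve}]
Let $Q=(1+|y|^2)/2$ and $\gamma=(1-|y|^2)/2>0$, so that $Q+\gamma=1$ and $Q^2=\gamma^2+|y|^2$. For $c\in\R^d$ we define $\delta(c)=\dist(c,E)$ and
\[
\sigma(c)=\sqrt{Q^2\gamma^2+Q^2|c|^2-(y\cdot c)^2},\qquad R(c)=\sqrt{|c|^2+Q^2+\gamma^2+2\sigma(c)}.
\]
Since $|y|\le Q$, we have $\sigma\ge Q\gamma>0$. Thus $\sigma$ and $R$ are smooth, $R(c)^2\ge1+|c|^2$, and $R(0)=1$.

{\bf Step 1: the centre.} Since $\delta<1$, the continuous function $R^2-\delta^2$ tends to infinity with $|c|$. Let $c$ be a point where it is minimal. Comparison with the origin gives $R(c)^2<2$, and hence $|c|<1$.

Let $E_c$ be the compact set of points of $E$ nearest to $c$. Given $v\in\R^d$ and $\epsilon>0$, choose $a_\epsilon\in E$ nearest to $c+\epsilon v$. By minimality,
\begin{align*}
R(c+\epsilon v)^2-R(c)^2&\ge\delta(c+\epsilon v)^2-\delta(c)^2\\
&\ge|c+\epsilon v-a_\epsilon|^2-|c-a_\epsilon|^2\ge2\epsilon\,v\cdot(c-a_\epsilon).
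\end{align*}
Along a sequence $\epsilon\to0$, the points $a_\epsilon$ converge to some $a\in E_c$. As $\nabla R^2=2c+2\nabla\sigma$, we obtain $v\cdot(a+\nabla\sigma(c))\ge0$. Since $v$ is arbitrary, $-\nabla\sigma(c)$ lies in the convex hull of $E_c$.

From now on $R$, $\sigma$ and $\delta$ denote the values at $c$, and $b=y\cdot c$. By Carath\'eodory's theorem there are distinct points $a_1,\dots,a_L\in E_c$, with $L\le d+1$, and weights $\alpha_l>0$ with sum one, such that
\begin{equation}\label{bary}
\sum_l\alpha_la_l=-\nabla\sigma(c)=\frac{by-Q^2c}\sigma.
\end{equation}

{\bf Step 2: the data for Lemma~\ref{sphere}.} Since $\delta<1\le R$, the $2L$ vectors
\[
\theta_l^\pm=\frac1R\Big(a_l-c,\ \pm\sqrt{R^2-\delta^2}\Big)\in\R^{d+1}
\]
are distinct and have unit length. We put
\[
W_0=\frac1R(iy-c,\,0)\in\C^{d+1},\qquad q_0=\frac{1-W_0\cdot W_0}2=\frac{Q^2+\sigma+ib}{R^2}.
\]
The definitions of $\sigma$ and $R$ give $(Q^2+\sigma)^2+b^2=Q^2R^2$. Consequently
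\begin{equation}\label{qzero}
|q_0|=\frac QR,\qquad\frac i{q_0}=\frac{b+i(Q^2+\sigma)}{Q^2}.
\end{equation}
Let $\tau_0=i/q_0-i$ and $\zeta_0=iW_0/q_0$. Then
\[
\zeta_0\cdot\zeta_0=(1-2q_0)(\tau_0+i)^2=(\tau_0+i)^2-2i(\tau_0+i)=\tau_0^2+1.
\]
By \eqref{qzero} and \eqref{bary}, we also have $\im\tau_0=\sigma/Q^2$ and
\[
\im\zeta_0=\frac1{RQ^2}\big(by-(Q^2+\sigma)c,\ 0\big)=\frac\sigma{Q^2}\sum_l\frac{\alpha_l}2\,(\theta_l^++\theta_l^-).
\]
Thus \eqref{data} holds with $N=d+1$, $J=2L\le2d+2$ and $\beta_l^\pm=\sigma\alpha_l/(2Q^2)$.

{\bf Step 3: the curve.} Let $q$ and $W$ be given by Lemma~\ref{sphere}, so that $q(0)=q_0$ and $W(0)=W_0$. We define
\[
\phi=Rq,\qquad Z=c+R\,(W_1,\dots,W_d).
\]
Then $Z(0)=iy$ and $|\phi(0)|=Q$, and at each zero of $\phi$ the point $Z$ is one of the $a_l\in E$. Moreover $|\im Z|\le|\phi|$ and
\[
|Z|\le|c|+R+\sqrt2\,|\phi|\le3(1+|\phi|).
\]
Finally, we compose $\phi$ and $Z$ with a M\"obius transformation which fixes $0$ and sends $\infty$ to a zero of $\phi$. This gives $\phi(\infty)=0$ and preserves the degrees and the other properties.
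\end{proof}

\end{document}
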